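\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{\bf Sharing a quantum secret without a trusted party and without error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\hskip 10pt
In the quantum $(k,n)$ threshold scheme without a trusted party due to Li, Long, Chan and Qiu, one dishonest participant can spoil the secret. The known remedies either fail with a small probability or tolerate only a small fraction of cheaters. In this paper we show how to generate the shares with zero error against $n-k$ cheaters, while any $k-1$ cheaters learn nothing. Both numbers are optimal, and for $k=\lfloor n/2\rfloor+1$ every dishonest minority is tolerated. The construction takes three rounds and polynomial time, and it extends to all quantum access structures. We also determine the number of rounds exactly. For $n-k\ge2$ and $1\le t\le n-k$ cheaters, it is two if $3t\le n-k$ and three otherwise.

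\medskip
\noindent{\bf Keywords}\hskip 10pt Quantum secret sharing $\cdot$ Quantum cryptography $\cdot$ Perfect security $\cdot$ Round complexity

\noindent{\bf PACS}\hskip 10pt 03.67.Dd

\section{Introduction}

Imagine $n$ partners who want to lock a common asset with a key to which each of them contributes. Any $k$ of them should be able to open the lock, and no smaller group should know anything about the key. With a dealer whom everybody trusts, the threshold schemes of Blakley \cite{bla} and Shamir \cite{sha} suffice. Without one, the partners can deal shares to each other \cite{is,ped}. If some of them may lie, the shares must also be verified. For classical secrets this can be done with no probability of error \cite{bgw}, and the number of rounds needed is known exactly \cite{gikr,fggrs}.

Quantum secret sharing was introduced by Hillery \emph{et al}. \cite{hbb}. Cleve \emph{et al}. constructed quantum $(k,n)$ threshold schemes for all $n<2k$ \cite{cgl}, and Gottesman and Smith treated general access structures \cite{got,smi}. Li \emph{et al}. removed the dealer by letting every participant contribute a private state, but they had to assume that all participants follow the protocol \cite{li}. They proposed tolerating a dishonest minority during the generation of the shares as further work. Cheaters have been studied mainly in multiparty quantum computation. Cr\'epeau \emph{et al}. gave verifiable quantum secret sharing against $t<n/4$ cheaters with exponentially small error, and proved that zero error is impossible for $t\ge n/4$ \cite{cgs}. Ben-Or \emph{et al}. reached $t<n/2$ for general computations, and hence for dealing without a dealer, again with exponentially small error \cite{bcghs}. Recently Bafna \emph{et al}. used quantum locally testable codes to obtain zero error against an inverse polylogarithmic fraction of cheaters \cite{bnz}.

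While these works give up either certainty or resilience, we show that the generation of the shares can have both. The bound $n/4$ constrains a reconstructor who must decode from partly wrong shares. It does not constrain the generation. For every $k\le n<2k$ we give a three-round scheme that, against any $n-k$ cheaters, never aborts and always leaves the honest participants with consistent shares of the right secret. Any $k$ honest participants recover this secret exactly, and any $k-1$ cheaters learn nothing. We then prove that, for $n-k\ge2$, the least number of rounds against $t$ cheaters is
\begin{equation}\label{eq:main}
\begin{cases}
2 & \text{if } 1\le t\le (n-k)/3,\\
3 & \text{if } (n-k)/3<t\le n-k.
\end{cases}
\end{equation}
No number of rounds suffices for $t>n-k$. Thus, with the best choice of $k$, two rounds suffice exactly when $n>6t$ and three rounds exactly when $n>2t$ (for $n\ge5$ and $t\ge1$).

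Several ingredients come from earlier work. Measuring the checks of a code across many copies of a CSS state is a known purification method \cite{gkv,lzb}. Combining sharings dealt by all the participants is standard in classical protocols \cite{bh}. Linear dependence among syndromes was exploited by Kurosawa and Suzuki for message transmission \cite{ks}. Teleporting the input into a verified sharing is taken from \cite{bcghs}, and our notion of consistent shares from \cite{cgs}. The lower bound adapts to quantum protocols the four-party argument of Gennaro \emph{et al}. \cite{gikr}.

\section{Errorless quantum secret sharing without a trusted party}

In this section we give a method that removes the dealer from any linear quantum secret sharing scheme. Let $q$ be a prime and $\F=\mathbf Z_q$. A qudit is a system of dimension $q$. The problem is as follows:
\begin{itemize}
\item each participant $P_i$ $(i=1,\dots,n)$ supplies a private qudit, and the secret is their joint state after an agreed invertible linear map $|s\rangle\mapsto|Gs\rangle$, $s\in\F^n$;
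\item cheaters can neither stop the generation nor affect the secret except by choosing their own qudits;
\item cheaters learn nothing about the other qudits;
\item these properties hold with certainty.
\end{itemize}
For example, $Gs=(\sum_i s_i,s_2,\dots,s_n)$ gives the secret of \cite{li} up to a fixed isometry.

We use the usual network \cite{cgs,bcghs}. In each round every participant may send private quantum messages and broadcast a classical announcement. There is no prior shared entanglement or randomness, and all registers are finite-dimensional. The set $B$ of cheaters is fixed at the start and is unknown to the set $H$ of honest participants. The cheaters are computationally unbounded and may be entangled with the private qudits. In each round they may receive their messages and hear the honest announcements before they speak. A missing or malformed message is read as $|0\rangle$ or $0$.

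Put $\omega=e^{2\pi i/q}$, $X(u)|y\rangle=|y+u\rangle$ and $Z(v)|y\rangle=\omega^{v\cdot y}|y\rangle$. An operator \emph{has value} $a$ in a state if the state is an eigenvector with eigenvalue $\omega^a$. Applying $X(u)$ raises the value of $Z(v)$ by $u\cdot v$, and applying $Z(v)$ lowers the value of $X(u)$ by $u\cdot v$.

A conventional \emph{linear} (CSS) scheme is given by a linear code $L$ with positions $0,1,\dots,m+m'$. It encodes $|s\rangle$ as the uniform superposition of the words $c$ with $(s,c)\in L$. Each of the positions $1,\dots,m$ is held by a participant, and the last $m'$ are discarded. Such schemes exist for every access structure allowed by the no-cloning theorem \cite{got,smi}.

Let $\Phi$ be the state of positions $0,\dots,m$ in the uniform superposition over $L$. It is a maximally entangled pair, one half of which has been shared. Let $\cU$ and $\cV$ be the restrictions of $L$ and $L^\perp$ to these positions. Then $\cU^\perp$ and $\cV^\perp$ consist of the words of $L^\perp$ and $L$, respectively, that vanish on the discarded positions. Consequently:
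\begin{itemize}
\item $Z(\alpha)$ and $X(\beta)$ have value $0$ in $\Phi$ for all $\alpha\in\cU^\perp$ and $\beta\in\cV^\perp$;
\item $\Phi$ is invariant under conjugation by $X(\gamma)$ for $\gamma\in\cU$, and by $Z(\gamma)$ for $\gamma\in\cV$.
\end{itemize}
The \emph{checks} of the scheme are the operators $Z(h)$ and $X(g)$ with $h$ and $g$ in
\[
\cZ=\{h\in\F^m:(0,h)\in\cU^\perp\},\qquad \cX=\{g\in\F^m:(0,g)\in\cV^\perp\}.
\]

A vector \emph{lives on} a set $A$ of participants if it vanishes at all positions held by the others. The set $A$ is \emph{qualified} if there are $z_A,x_A$ living on $A$ with
\begin{equation}\label{eq:qual}
(-1,z_A)\in\cU^\perp,\qquad (1,x_A)\in\cV^\perp .
\end{equation}
It is \emph{forbidden} if there are $u,v$ vanishing on $A$ with
\begin{equation}\label{eq:forb}
(1,u)\in\cU,\qquad (-1,v)\in\cV .
\end{equation}
By linear duality exactly one of $z_A,u$ exists, and exactly one of $x_A,v$. So these are the usual notions of a set that can recover the secret and a set that has no information on it. The set of all participants is assumed to be qualified, and we fix vectors $z,x$ for it. Since $\cV^\perp\subseteq\cU$, for all $h\in\cZ$, $g\in\cX$ and qualified $A,A'$ we have
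\begin{equation}\label{eq:rel}
h\cdot g=h\cdot x_A=g\cdot z_A=h\cdot u=g\cdot v=0,\qquad z_A\cdot x_{A'}=z\cdot u=x\cdot v=1 .
\end{equation}
Also $z_A-z_{A'}\in\cZ$ and $x_A-x_{A'}\in\cX$.

Let $H$ be qualified. A state of its shares is \emph{valid} if all checks living on $H$ have value $0$. By (\ref{eq:rel}), an invertible linear change of variables splits these shares into four parts. The first is the \emph{logical qudit}, whose operators $Z$ and $X$ are $Z(z_H)$ and $X(x_H)$. The second and third are qudits that validity fixes to $|0\rangle$ and to $q^{-1/2}\sum_y|y\rangle$, respectively. The fourth is a spare register $J$. Let $V_H$ be the resulting isometry from one qudit and $J$ onto the valid states. A trusted dealer would produce a valid state with the secret in the logical qudit.

\begin{definition}
Let the complement $H$ of $B$ be qualified. A protocol is \emph{correct against} $B$ if, for every attack, there is a simulator for which the following process gives exactly the real joint state of the honest shares, the cheaters' registers and any reference system. The simulator, with no access to the honest private qudits, outputs the cheaters' final registers, one private qudit for each cheater, and $n$ registers $J$. Then $G$ is applied to the $n$ private qudits, and each of them is encoded by $V_H$ together with one register $J$.

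For an arbitrary set $B$, a protocol is \emph{private against} $B$ if, for every attack, the final state of the cheaters' registers and the reference system can be produced exactly without access to the honest private qudits.
\end{definition}

The cheaters' registers include all announcements. Letting the simulator supply $J$ is the quantum form of the classical convention that cheaters may choose their own shares. It has no effect on what is reconstructed (Section 3.3).

We now describe the method. Put
\[
N=1+\dim\cZ\,\dim\cU^\perp+\dim\cX\,\dim\cV^\perp .
\]
The steps below are carried out in parallel for each participant $P_i$, called the \emph{owner}, who holds position $0$. Each owner has a separate array of qudits $(\nu,d,c)$, where $1\le\nu\le N$, $1\le d\le m$ and $0\le c\le m$. We call the qudits with given $(\nu,d)$ a row and those with given $c$ a column. The unit vectors are denoted by $\mathbf e_\nu$ and $\mathbf e_c$.

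(1) \emph{First round.} For every $\nu$ and $d$, the holder of position $d$ prepares row $(\nu,d)$ in the state $\Phi$ and sends qudit $(\nu,d,c)$ to the holder of position $c$.

(2) \emph{Second round.} For every $\nu$ and $c$, the holder of column $c$ measures $Z(\mathbf e_\nu\otimes h\otimes \mathbf e_c)$ and $X(\mathbf e_\nu\otimes g\otimes \mathbf e_c)$, where $h$ and $g$ run over bases of $\cZ$ and $\cX$, and announces the values. These operators commute by (\ref{eq:rel}). Collecting the announcements over $c$ and extending linearly gives public vectors $y_\nu(h),y'_\nu(g)\in\F^{m+1}$ for all $h\in\cZ$ and $g\in\cX$.

(3) By a fixed rule, everybody computes the same $\lambda,\mu\in\F^N$ such that
\begin{equation}\label{eq:select}
\sum_\nu\lambda_\nu y_\nu(h)\in\cU\ \ (h\in\cZ),\qquad
\sum_\nu\mu_\nu y'_\nu(g)\in\cV\ \ (g\in\cX),\qquad \lambda\cdot\mu=1 .
\end{equation}
Such vectors exist whatever was announced. Indeed, the first two conditions amount to $N-1$ homogeneous linear equations in all. The dimensions of their two solution spaces therefore add up to more than $N$, so the spaces are not orthogonal. The operators
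\[
Z_c=Z(\lambda\otimes z\otimes \mathbf e_c),\qquad X_c=X(\mu\otimes x\otimes \mathbf e_c)
\]
satisfy $Z_cX_c=\omega X_cZ_c$. By a linear change of variables in column $c$, its holder turns them into the operators of a single qudit, and keeps that qudit.

(4) \emph{Third round.} Let $S$ be the owner's private qudit. The owner measures $Z_SZ_0^{-1}$ and $X_SX_0$ and announces their values $a$ and $b$.

(5) The participants apply $X(ax-w)Z(w'-bz)$ to the kept qudits $1,\dots,m$. Here $w=w'=0$; other vectors $w,w'\in\F^m$ will be used in Section 3.2. Finally, the holder of each position applies $G$ to the $n$ qudits obtained at that position from the $n$ arrays.

Note that nothing is tested at random and nobody is accused. The announcements only serve to select a combination of the rows in which the errors cancel.

\begin{theorem}\label{th:general}
For every linear scheme, steps (1)--(5) are correct against every set whose complement is qualified, and private against every forbidden set. They use three rounds, of which only the first is quantum, and a number of qudit gates and field operations polynomial in $n$ and $m+m'$.
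\end{theorem}

The cost is clear from the description. Correctness rests on the following lemma.

\begin{lemma}\label{lem:values}
Let $H$ be qualified, and let $\alpha\in\cU^\perp$ live on $H$. After the honest measurements of step (2), and for every $\nu$:
\begin{enumerate}
\item[(i)] $\alpha\cdot y_\nu(h)=0$ for every $h\in\cZ$ living on $H$;
\item[(ii)] $Z(\mathbf e_\nu\otimes z\otimes\alpha)$ has value $\alpha\cdot y_\nu(z-z_H)$.
\end{enumerate}
The same holds with $\cV,\cX,y',X,x$ in place of $\cU,\cZ,y,Z,z$.
\end{lemma}

\begin{proof}
Let $f\in\F^m$ live on $H$. The operator $Z(\mathbf e_\nu\otimes f\otimes\alpha)$ is a product of operators $Z(f_d\alpha)$ on honestly prepared rows, and it involves only qudits sent between honest participants. It therefore has value $0$ after the first round, whatever the cheaters do. If $f\in\cZ$ or $f=z_H$, it commutes with all the measurements by (\ref{eq:rel}), and so keeps this value.

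On the other hand, for every $h\in\cZ$ the operator $Z(\mathbf e_\nu\otimes h\otimes\alpha)$ is a product of honestly measured operators, and has value $\alpha\cdot y_\nu(h)$. Taking $f=h$ gives (i), and writing $z=z_H+(z-z_H)$ gives (ii). The argument for $X$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
\emph{Correctness.} Fix an owner. All that we use about $\lambda,\mu,w,w'$, besides $\lambda\cdot\mu=1$, is that
\begin{equation}\label{eq:cond}
\alpha\cdot\sum_\nu\lambda_\nu y_\nu(z-z_H)=\alpha\cdot(0,w),\qquad
\beta\cdot\sum_\nu\mu_\nu y'_\nu(x-x_H)=\beta\cdot(0,w')
\end{equation}
for all $\alpha\in\cU^\perp$ and $\beta\in\cV^\perp$ living on $H$. In the present scheme both sides are zero by (\ref{eq:select}). By Lemma \ref{lem:values}(ii), the operators $Z(\alpha)$ and $X(\beta)$ on the kept qudits have the values (\ref{eq:cond}) just before step (4).

First take $\alpha=(0,h)$ and $\beta=(0,g)$. The checks living on $H$ have values $h\cdot w$ and $g\cdot w'$. Step (4) does not touch them, and by (\ref{eq:rel}) the correction in step (5) brings them to $0$, whatever $a$ and $b$ are. So the honest shares are valid even if the owner cheats.

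If the owner is honest, we may also take $\alpha=(-1,z_H)$ and $\beta=(1,x_H)$. Then $Z_0^{-1}Z(z_H)$ and $X_0X(x_H)$ have values $z_H\cdot w$ and $x_H\cdot w'$. Hence the kept qudit $0$ and the logical qudit are in a definite Bell state, in tensor product with everything else. Step (4) is thus a teleportation \cite{tele}. Its outcome $(a,b)$ is uniform and independent of $S$. It moves the state of $S$ to the logical qudit, with the values of $Z$ and $X$ shifted by $z_H\cdot w-a$ and $x_H\cdot w'-b$. The honest part of the correction is a tensor product of $X^{a-z_H\cdot w}Z^{x_H\cdot w'-b}$ on the logical qudit and a unitary on the other three parts. It cancels both shifts.

So, up to the application of $G$, the run acts as the identity from each honest private qudit to the corresponding logical qudit, and all other registers evolve independently of these qudits. The map $G$ acts on the index of the array, while the change of variables behind $V_H$ acts on the position, so the two commute. Moreover $G$ fixes $|0\cdots0\rangle$ and the uniform superposition. It therefore preserves validity and acts as $G$ on the logical qudits and, position by position, on the registers $J$.

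The simulator runs the attack against simulated honest participants whose private qudits are $|0\rangle$, stopping before $G$. It inverts $V_H$ for each array, discards the logical qudits of the honest owners, and applies $G$ to the registers $J$. It outputs these registers, the logical qudits of the cheating owners, and the cheaters' registers. By the preceding paragraph, the process in the definition then gives exactly the real state.

\emph{Privacy.} Let $B$ be forbidden, with vectors $u,v$ as in (\ref{eq:forb}). We no longer assume that $H$ is qualified. In the array of an honest owner consider, for each $\nu$, the operators
\[
X\big(\mathbf e_\nu\otimes u\otimes(1,u)\big),\qquad Z\big(\mathbf e_\nu\otimes v\otimes(-1,v)\big).
\]
They act only on honestly prepared rows, where conjugation by them preserves $\Phi$. They act only on honestly held columns, so they commute with everything the cheaters do. By (\ref{eq:rel}) they also commute with the measurements of step (2). Hence the global state just before step (4), conditioned on all announcements so far, is invariant under conjugation by them. It is then also invariant under
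\[
X\big(\mu\otimes u\otimes(1,u)\big)\quad\text{and}\quad Z\big(\lambda\otimes v\otimes(-1,v)\big).
\]
Since $(\lambda\cdot\mu)(z\cdot u)=(\lambda\cdot\mu)(x\cdot v)=1$, these two operators equal $X_0$ and $Z_0^{-1}$, respectively, tensored with operators on other honest qudits of the same array.

Trace out all honest registers except the private qudits and the kept qudits $0$ of the honest owners. The remaining state is invariant under $X_0$ and $Z_0$ for each honest owner separately. Each of these kept qudits is therefore maximally mixed and in tensor product with the rest. A Bell measurement of $S$ with such a qudit has a uniform outcome and acts on the other registers as the partial trace over $S$. The private qudits are used nowhere else, and no honest participant sends anything afterwards. Running the attack with the private qudits replaced by $|0\rangle$ thus gives the same state of the cheaters and the reference.
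\end{proof}

\section{Concrete errorless quantum $(k,n)$ threshold schemes}

We now apply the method to the polynomial scheme of Cleve \emph{et al}. \cite{cgl}, on which \cite{li} is also based. We call a protocol \emph{$t$-resilient} if it is correct against every set of at most $t$ participants and private against every set of at most $k-1$. Throughout, $r=n-k$.

One cannot ask for $t>r$. Indeed, $r+1$ cheaters could follow the protocol and then destroy their shares, and the remaining $k-1$ participants would know nothing about the cheaters' qudits. Their shares would equally carry nothing about their own qudits, which the cheaters, if at least $k$ in number, or any larger set must be able to hold in shared form; in particular fewer than $k$ shares would be left, so nothing could be reconstructed. Privacy against $k$ participants is impossible because they can reconstruct.

\subsection{Scheme setup}

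Let $k\le n<2k$. Choose a prime $q\ge2k-1$ and distinct points $\xi_1,\dots,\xi_{2k-1}\in\F$. For $c\in\F^k$ write $p_c(\xi)=c_0+c_1\xi+\dots+c_{k-1}\xi^{k-1}$, and let
\[
L=\big\{\big(c_{k-1},p_c(\xi_1),\dots,p_c(\xi_{2k-1})\big):c\in\F^k\big\}.
\]
Participant $P_j$ holds position $j$, so $m=n$, and the last $2k-1-n$ positions are discarded.

The code $L$ is an extended Reed--Solomon code and hence MDS, which means that any $\dim L$ coordinates of a codeword can be prescribed arbitrarily. This property passes to dual, punctured and shortened codes. Therefore:
\begin{itemize}
\item $\cU$ and $\cV$ are MDS of length $n+1$, dimension $k$ and minimum distance $r+2$;
\item $\cU^\perp$ and $\cV^\perp$ are MDS of dimension $r+1$;
\item $\cZ$ and $\cX$ are MDS of length $n$ and dimension $r$.
\end{itemize}
Prescribing position $0$ and $r$ zeros in $\cU^\perp$ and $\cV^\perp$ shows that any $k$ participants are qualified. Prescribing position $0$ and $k-1$ zeros in $\cU$ and $\cV$ shows that any $k-1$ are forbidden.

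\subsection{Secret quantum state generation}

The first scheme consists of steps (1)--(5) with $N=2r(r+1)+1$. Theorem \ref{th:general} gives the following.

\begin{theorem}\label{th:three}
For all $k\le n<2k$ there is an $(n-k)$-resilient quantum $(k,n)$ threshold scheme without a trusted party whose generation takes three rounds and polynomial time.
\end{theorem}

At most $Nn^2(n+1)$ qudits are sent. Each final share has $n$ qudits, the size of the secret, which is the least possible \cite{got}.

The third round is needed because the owner learns only from the announcements which qudit to use for the teleportation. The second scheme avoids this when $3t\le r$. We take $N=1$ and $\lambda=\mu=1$, and drop the requirement (\ref{eq:select}). The kept qudits are then known in advance, so the owner performs the measurement of step (4) directly after those of step (2) and announces everything in the second round. The errors are now corrected through $w$ and $w'$.

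Write $y=y_1$. For a set $T$ of participants, let $T^+$ be the set of columns held by $T$, so that $|T^+|\le|T|+1$. Let $\cZ_T$ be the space of those $h\in\cZ$ that vanish on $T$. Everybody computes $w$ as follows.

(a) Find the first set $T$, in a fixed order, such that $|T|\le t$ and for every $h\in\cZ_T$ the vector $y(h)$ is the sum of a word of $\cU$ and a vector $e(h)$ supported on $T^+$. As $\cU$ has distance $r+2$, the vector $e(h)$ is unique and linear in $h$. If there is no such $T$, put $w=0$ and stop.

(b) For each column $c$, find $\varepsilon_c\in\F^n$ of weight at most $t$, vanishing on $T$, such that $h\cdot\varepsilon_c=e(h)_c$ for all $h\in\cZ_T$. If there is none, put $\varepsilon_c=0$.

(c) Let $\bar z$ be a vector as in (\ref{eq:qual}) for the complement of $T$, and put
\[
\tilde w=y(z-\bar z)+(\bar z\cdot\varepsilon_0,\dots,\bar z\cdot\varepsilon_n).
\]
Subtract a multiple of $(1,x)\in\cU$ from $\tilde w$ to obtain a vector $(0,w)$.

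The vector $w'$ is computed in the same way from $y'$, with $\cV,\cX,x$ in place of $\cU,\cZ,z$, and with $(-1,z)\in\cV$ in place of $(1,x)$.

\begin{theorem}\label{th:two}
If $3t\le n-k$, this two-round scheme is $t$-resilient.
\end{theorem}

\begin{proof}
The proof of privacy in Theorem \ref{th:general} applies unchanged, since it uses only $\lambda\cdot\mu=1$. For correctness we verify (\ref{eq:cond}) for $w$; the case of $w'$ is symmetric. The left sides of (\ref{eq:cond}) depend only on the honest measurements of step (2). So it does not matter that the cheaters may now hear $a$ and $b$ before making the announcements that enter $w$.

Let $|B|\le t$. By Lemma \ref{lem:values}(i), for $h\in\cZ_B$ the vector $y(h)$ is orthogonal to all $\alpha\in\cU^\perp$ that vanish on $B^+$. Equivalently,
\begin{equation}\label{eq:B}
y(h)\ \text{is a word of $\cU$ plus a vector supported on $B^+$}\qquad(h\in\cZ_B).
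\end{equation}
Thus (a) finds some set $T$, although it need not be $B$.

We claim that for every column $c\notin B^+$, step (b) finds a solution $\varepsilon_c$, and that it is supported on $B\setminus T$. For $h\in\cZ_{B\cup T}$, the two decompositions of $y(h)$ given by (a) and (\ref{eq:B}) differ by a word of $\cU$ of weight at most $2t+1<r+2$. They therefore coincide, and $e(h)_c=0$. So the linear functional $h\mapsto e(h)_c$ on $\cZ_T$ vanishes whenever the coordinates of $h$ in $B\setminus T$ vanish. It is hence a linear combination of these coordinates, which gives a solution supported on $B\setminus T$.

This solution is the only one. The difference of two solutions is supported on at most $2t$ positions outside $T$ and is orthogonal to $\cZ_T$. Since $|T|+2t\le r$ and $\cZ$ is MDS of dimension $r$, the words of $\cZ_T$ take arbitrary values on those positions. The difference is therefore zero, and the claim follows.

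Now let $\alpha\in\cU^\perp$ vanish on $B^+$. By Lemma \ref{lem:values}(i), the number $\alpha\cdot y(z-z_H)$ does not depend on the choice of $z_H$. As $|B\cup T|\le r$, we may choose $z_H$ to vanish on $B\cup T$. Then $h=\bar z-z_H$ lies in $\cZ_T$, and $z_H\cdot\varepsilon_c=0$ for $c\notin B^+$. Hence
\[
\alpha\cdot y(h)=\alpha\cdot e(h)=\sum_{c\notin B^+}\alpha_c\,(h\cdot\varepsilon_c)=\sum_{c}\alpha_c\,(\bar z\cdot\varepsilon_c).
\]
Adding $\alpha\cdot y(z-\bar z)$ gives $\alpha\cdot y(z-z_H)=\alpha\cdot\tilde w=\alpha\cdot(0,w)$, which is (\ref{eq:cond}).
\end{proof}

This scheme sends at most $n^2(n+1)$ qudits. Its classical step (a) is a search over sets of size at most $t$, so we claim polynomial time only for constant $t$.

\subsection{Secret quantum state reconstruction}

Suppose that one of the two schemes has been run with at most the tolerated number of cheaters. The honest shares are then valid, and the secret lies in their logical qudits. An honest reconstructor collects the shares of a set $A$, of which at most $\ell$ come from cheaters and may be arbitrary. For each of the $n$ qudits of the secret, the reconstructor proceeds as follows.

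(1) Measure the checks living on $A$.

(2) For error \emph{detection}, reject if some value is nonzero, and otherwise put $A_1=A_2=A$. For error \emph{correction}, find $A_1,A_2\subseteq A$, each omitting at most $\ell$ members, such that all $Z$ checks living on $A_1$ and all $X$ checks living on $A_2$ have value $0$. This is syndrome decoding of Reed--Solomon codes.

(3) Output the qudit whose operators are $Z(z_{A_1})$ and $X(x_{A_2})$.

\begin{proposition}
If $|A|\ge k+\ell$, detection either rejects or outputs the secret exactly, and it never rejects when $A\subseteq H$. If $|A|\ge k+2\ell$, correction always outputs the secret exactly.
\end{proposition}

\begin{proof}
Let $A'=A\cap H$, which is qualified. The vectors $z_{A'}$ and $z_H$ differ by a check living on $H$, and likewise $x_{A'}$ and $x_H$. So $Z(z_{A'})$ and $X(x_{A'})$ are the operators of the logical qudit. They commute with the cheaters' actions and with the measurement, which therefore leave this qudit untouched. All checks living on $A'$ have value $0$. Hence detection accepts if $A'=A$, and for correction $A_1=A_2=A'$ is one admissible choice.

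In either mode $A''=A_1\cap A'$ has at least $k$ members. The vector $z_{A''}$ differs from $z_{A_1}$ by a check living on $A_1$, and from $z_{A'}$ by a check living on $A'$. Both checks have value $0$, so $Z(z_{A_1})$ and $Z(z_{A'})$ agree on the measured state. The same holds for $X$. The output is therefore the logical qudit.
\end{proof}

In particular, any $k$ honest participants recover the secret. With $k=\lfloor n/2\rfloor+1$ and all $n$ shares, no dishonest minority can ever make the reconstructor accept a wrong secret. Fewer than $n/4$ cheaters cannot even cause a failure, and by \cite{cgs} this last bound cannot be raised without allowing errors.

\subsection{Number of rounds}

It remains to show that neither scheme can be shortened. The proof applies to any protocol with any form of shares. It uses only three properties of a $t$-resilient scheme, which concern the recovery of the qudit of $P_1$ when this qudit is $|s\rangle$, $s\in\{0,1\}$, and all other honest private qudits are $|0\rangle$.
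\begin{itemize}
\item[(A)] If $P_1$ is honest and at most $t$ participants cheat, every set of at least $k$ honest participants recovers $|s\rangle$ with certainty.
\item[(B)] If at most $t$ participants cheat and one such set recovers $|0\rangle$ with certainty, then so does every other.
\item[(C)] Any $k-1$ cheaters, not including $P_1$, have the same view for $s=0$ and $s=1$.
\end{itemize}

\begin{theorem}\label{th:lower}
Let $n-k\ge2$ and $t\ge1$. No one-round generation protocol has properties (A)--(C). If $3t>n-k$, no two-round protocol has them.
\end{theorem}

\begin{proof}
Choose a set $I$ of $k-1$ participants not containing $P_1$. Split the other $r+1\ge3$ participants into nonempty groups $D\ni P_1$, $R_1$ and $R_2$. In the two-round case make each group of size at most $t$, which is possible because $r+1\le3t$. In the one-round case take $D=\{P_1\}$. Consider two experiments in which everybody follows the protocol but some messages are disturbed:
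\begin{itemize}
\item in $E_0$ we have $s=0$, and all private messages between $D$ and $R_2$, in both directions, are replaced by maximally mixed states;
\item in $E_1$ we have $s=1$, and the same is done to those between $D$ and $R_1$.
\end{itemize}

In $E_0$ the set $I\cup R_1$ recovers $|0\rangle$ with certainty, by (A). In the two-round case this is because the disturbance can be viewed as an attack by $R_2$. In the one-round case it is because $I\cup R_1$ sees an undisturbed run. The disturbance can also be viewed as an attack by $D$, so by (B) the set $I\cup R_2$ recovers $|0\rangle$ with certainty too. In $E_1$, the first of these arguments with $R_1$ and $R_2$ exchanged shows that $I\cup R_2$ recovers $|1\rangle$ with certainty. Thus the participants outside $D$ can distinguish $E_0$ from $E_1$ perfectly.

Stop the experiments when the first round is complete and $D$ has sent its second-round messages and announcements, if any, but the other groups have not yet acted again. From then on, the three groups outside $D$ apply the same operation to their registers in both experiments. So, for each value $\mathbf b$ of the announcements made so far, their unnormalized states $\tau_0$ and $\tau_1$ satisfy $\Tr\tau_0\tau_1=0$. We show that this is false for some $\mathbf b$.

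Their registers can be divided as follows. Let $W$ consist of all messages from $D$ to $I$ and all registers produced by $I$ in the first round except those sent to $D$. For $j=1,2$, let $M_j$ consist of the messages from $D$ to $R_j$, and let $K_j$ consist of the registers produced by $R_j$ in the first round except those sent to $D$.

Let $\pi_s$ be the unnormalized state of $W$ for the announcements $\mathbf b$ in the undisturbed run with input $|s\rangle$. A cheating group $I$ can keep all of $W$, by withholding its messages to $R_1$ and $R_2$, without affecting $\mathbf b$ or the messages of $D$. So (C) gives $\pi_0=\pi_1$. Fix $\mathbf b$ for which this operator is nonzero.

Let $\kappa_j$ be the state of $K_j$ conditioned only on the first-round announcements of $R_j$. In $E_0$ the messages between $D$ and $R_2$ are destroyed, and in $E_1$ those between $D$ and $R_1$. Hence
\[
\tau_0=A_0\otimes 1_{M_2}\otimes\kappa_2,\qquad \tau_1=A_1\otimes 1_{M_1}\otimes\kappa_1,
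\]
with positive semidefinite operators $A_0$ on $WM_1K_1$ and $A_1$ on $WM_2K_2$. It follows that
\begin{equation}\label{eq:overlap}
\Tr\tau_0\tau_1=\Tr_W\big[\Tr_{M_1K_1}(A_0\kappa_1)\,\Tr_{M_2K_2}(A_1\kappa_2)\big].
\end{equation}
Operations on other registers cannot enlarge the support of the state of $K_1$, even after conditioning. So $A_0$ is supported, on $K_1$, within the support of $\kappa_1$, and
\[
\Tr_{M_1K_1}(A_0\kappa_1)\ge\delta\,\Tr_{M_1K_1}A_0,
\]
where $\delta>0$ is the least nonzero eigenvalue of $\kappa_1$. Next, replacing a message by the maximally mixed state is the same as applying a uniformly random generalized Pauli operator to it, and this operator is the identity with positive probability. Therefore $\Tr_{M_1K_1}A_0\ge\delta'\pi_0$ for some $\delta'>0$. The same bounds hold for $A_1$, $\kappa_2$ and $\pi_1$. So (\ref{eq:overlap}) is at least a positive multiple of $\Tr\pi_0\pi_1=\Tr\pi_0^2>0$, a contradiction.
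\end{proof}

Theorems \ref{th:three}, \ref{th:two} and \ref{th:lower} together prove (\ref{eq:main}). In the remaining cases, $t=0$ and $t=n-k=1$, one round of direct dealing as in \cite{li} is enough. In the second of these cases a cheater leaves exactly $k$ honest participants, no nonzero check lives on them, and so every state of their shares is valid.

\section{Conclusion}

We have shown that the trusted party can be removed from any linear quantum secret sharing scheme with zero error. The protocol withstands every set of cheaters whose loss the scheme can survive, and hides the secret from every set from which the scheme hides it. For threshold schemes this means $n-k$ cheaters for correctness and $k-1$ for privacy. It settles the case of a dishonest minority raised in \cite{li} without the error probability of \cite{bcghs}, and the number of rounds is optimal for every $n$, $k$ and $t$.

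Some limits should be kept in mind. We have treated a set of cheaters fixed in advance and a secret that depends linearly on the private states, whereas \cite{bcghs} covers adaptive cheaters and arbitrary computations. When $n/4$ or more of the participants hand in wrong shares at reconstruction, they are unable to change the secret but can make the reconstructor reject, as they can make any scheme fail with some probability \cite{cgs}. Finally, we do not know whether the classical step of the two-round scheme can be done in polynomial time for all $t\le(n-k)/3$.

\begin{thebibliography}{99}
\bibitem{bla} G. R. Blakley, Safeguarding cryptographic keys, Proc. AFIPS National Computer Conference, 313--317 (1979).
\bibitem{sha} A. Shamir, How to share a secret, Commun. ACM 22, 612--613 (1979).
\bibitem{is} I. Ingemarsson, G. J. Simmons, A protocol to set up shared secret schemes without the assistance of a mutually trusted party, EUROCRYPT 1990.
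\bibitem{ped} T. P. Pedersen, A threshold cryptosystem without a trusted party, EUROCRYPT 1991.
\bibitem{bgw} M. Ben-Or, S. Goldwasser, A. Wigderson, Completeness theorems for non-cryptographic fault-tolerant distributed computation, STOC 1988.
\bibitem{gikr} R. Gennaro, Y. Ishai, E. Kushilevitz, T. Rabin, The round complexity of verifiable secret sharing and secure multicast, STOC 2001.
\bibitem{fggrs} M. Fitzi, J. Garay, S. Gollakota, C. Pandu Rangan, K. Srinathan, Round-optimal and efficient verifiable secret sharing, TCC 2006.
\bibitem{hbb} M. Hillery, V. Bu\v{z}ek, A. Berthiaume, Quantum secret sharing, Phys. Rev. A 59, 1829 (1999).
\bibitem{cgl} R. Cleve, D. Gottesman, H.-K. Lo, How to share a quantum secret, Phys. Rev. Lett. 83, 648 (1999).
\bibitem{got} D. Gottesman, Theory of quantum secret sharing, Phys. Rev. A 61, 042311 (2000).
\bibitem{smi} A. Smith, Quantum secret sharing for general access structures, arXiv:quant-ph/0001087.
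\bibitem{li} Q. Li, D. Y. Long, W. H. Chan, D. W. Qiu, Sharing a quantum secret without a trusted party, arXiv:0810.3446.
\bibitem{cgs} C. Cr\'epeau, D. Gottesman, A. Smith, Secure multi-party quantum computation, STOC 2002; arXiv:quant-ph/0206138.
\bibitem{bcghs} M. Ben-Or, C. Cr\'epeau, D. Gottesman, A. Hassidim, A. Smith, Secure multiparty quantum computation with (only) a strict honest majority, FOCS 2006; arXiv:0801.1544.
\bibitem{bnz} M. Bafna, Q. T. Nguyen, T. Zhang, Gap amplification for local Hamiltonians with combinatorial soundness, arXiv:2610.04952.
\bibitem{gkv} S. Glancy, E. Knill, H. M. Vasconcelos, Entanglement purification of any stabilizer state, arXiv:quant-ph/0606125.
\bibitem{lzb} C.-Y. Lai, Y.-C. Zheng, T. A. Brun, Fault-tolerant preparation of stabilizer states for quantum CSS codes by classical error-correcting codes, arXiv:1605.05647.
\bibitem{bh} Z. Beerliov\'a-Trub\'iniov\'a, M. Hirt, Perfectly-secure MPC with linear communication complexity, TCC 2008.
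\bibitem{ks} K. Kurosawa, K. Suzuki, Truly efficient 2-round perfectly secure message transmission scheme, EUROCRYPT 2008.
\bibitem{tele} C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres, W. K. Wootters, Teleporting an unknown quantum state via dual classical and Einstein--Podolsky--Rosen channels, Phys. Rev. Lett. 70, 1895 (1993).
\end{thebibliography}

\end{document}
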